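\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Convex spacelike hypersurfaces in de Sitter space]
{A short existence proof for convex spacelike hypersurfaces of constant
curvature in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Spruck and Xiao asserts that, for a general class of curvature
functions $f$ and every $\sigma>1$, the boundary of any bounded smooth domain
at the future infinity of de Sitter space spans a complete strictly convex
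spacelike graph with $f(\kappa)=\sigma$. We give a short direct proof for all
$f$ such that $f(1,\dots,1,R)\to\infty$ as $R\to\infty$. For every other $f$ in
the class we show that the assertion is false, and that it becomes true when
$\sigma$ is restricted to an explicit interval. The proof uses neither duality
with hyperbolic space nor barriers for second derivatives.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $n\ge2$ and let $dS_{n+1}=\{X:\la X,X\ra=1\}$ be de Sitter space, regarded
as a quadric in Minkowski space $\R^{n+1,1}$. Fix null vectors $\va,\vb$ with
$\la\va,\vb\ra=1$ and identify their orthogonal complement with $\R^n$. The map
\begin{equation}\label{model}
X(x,x_{n+1})=\frac1{x_{n+1}}\Big(x+\vb-\frac{|x|^2-x_{n+1}^2}{2}\,\va\Big)
\end{equation}
is an isometry from the half space $\{x_{n+1}>0\}$, with the metric
$x_{n+1}^{-2}(dx^2-dx_{n+1}^2)$, onto the \emph{steady state space}
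$\mathcal H^{n+1}=\{X\in dS_{n+1}:\la X,\va\ra>0\}$. In this model, due to
Montiel \cite{Mo}, future infinity is the plane $\{x_{n+1}=0\}$.

Let $\Omega\subset\R^n$ be a bounded smooth domain and let $\Sigma$ be the graph
of a function $u>0$ on $\Omega$ with $|Du|<1$. Put
\[
\nu=(1-|Du|^2)^{-1/2},\qquad \gamma=(I-Du\otimes Du)^{-1/2}.
\]
The principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ of $\Sigma$ are the
eigenvalues of
\begin{equation}\label{A}
A[u]=\nu\,\big(I-u\,\gamma\,D^2u\,\gamma\big).
\end{equation}
We call $u$ \emph{admissible} if $u>0$, $|Du|<1$ and $A[u]>0$, so that $\Sigma$
is spacelike and locally strictly convex. Given $\sigma>1$, the asymptotic
Plateau problem asks for an admissible solution of
\begin{equation}\label{P}
f(\kappa)=\sigma\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}

Throughout, $f$ is a smooth positive symmetric function on the cone
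$K=\{\lambda\in\R^n:\text{all }\lambda_i>0\}$ with the following properties:
\begin{gather}
f_i=\partial f/\partial\lambda_i>0,\qquad 1\le i\le n,\label{f1}\\
f\ \text{ and }\ f^*(\lambda)=1/f(\lambda_1^{-1},\dots,\lambda_n^{-1})
\ \text{ are concave},\label{f2}\\
f\text{ is homogeneous of degree one and } f(1,\dots,1)=1.\label{f3}
\end{gather}
These are the hypotheses of Spruck and Xiao \cite{SX}, except that we do not
require $f=0$ on $\partial K$ and we omit their technical condition on the
growth of $f$. The number
\[
f_\infty=\lim_{R\to\infty}f(1,\dots,1,R)\in(1,\infty]
\]
will be decisive. Let $\sigma_l$ be the normalized elementary symmetric
polynomials. Then $f_\infty=\infty$ for $f=\sigma_l^{1/l}$, $1\le l\le n$, while
$f_\infty=(n/l)^{1/(n-l)}$ for $f=(\sigma_n/\sigma_l)^{1/(n-l)}$, $1\le l<n$.

The main result of \cite{SX}, Theorem 1.1 there, asserts that \eqref{P} is
solvable for all $\Omega$ and all $\sigma>1$, with no condition on $f_\infty$.
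Our aim is a simple proof of that theorem, but \emph{in this generality it is
false}. For instance, let $n=2$, $f=2\kappa_1\kappa_2/(\kappa_1+\kappa_2)$ and
$\sigma\ge2$; all hypotheses of \cite{SX} hold. The equation forces
$\kappa_1,\kappa_2>1$, so by \eqref{A} every critical point of $u$ is a
nondegenerate maximum. On an annulus this contradicts the Poincar\'e--Hopf
theorem. We shall prove the theorem for every $f$ for which it is true.

Let $d$ be the distance to $\partial\Omega$, let $\rho=\max_\Omega d$, and let
$r>0$ be such that $\Omega$ has an exterior tangent ball of radius $r$ at each
boundary point. Set
\[
\nu_*=\sigma+\frac{\rho}{r}\sqrt{\sigma^2-1}.
\]

\begin{theorem}\label{th1}
Let $f$ satisfy \eqref{f1}--\eqref{f3} and let $\sigma>1$. Suppose that
$f_\infty=\infty$ or, more generally, that
\begin{equation}\label{range}
\sigma\,(3\nu_*^2-2)<f_\infty .
\end{equation}
Then \eqref{P} has an admissible solution
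$u\in C^\infty(\Omega)\cap C^1(\ol\Omega)$. Its graph is complete,
$u^2\in C^{1,1}(\ol\Omega)$, and
\begin{equation}\label{concl}
\begin{gathered}
C^{-1}\le\kappa_i\le C,\qquad u|D^2u|\le C\quad\text{in }\Omega,\\
\sqrt{1-|Du|^2}=1/\sigma\quad\text{on }\partial\Omega .
\end{gathered}
\end{equation}
\end{theorem}

For any $f$ and $\Omega$, condition \eqref{range} holds when $\sigma$ is close
to $1$. For convex $\Omega$ it suffices that $\sigma(3\sigma^2-2)<f_\infty$,
since $r$ may be taken arbitrarily large. We do not claim that \eqref{range} is
sharp, but some restriction is needed whenever $f_\infty$ is finite, even for
domains with trivial topology.

\begin{theorem}\label{th2}
Let $f$ satisfy \eqref{f1}--\eqref{f3} with $f_\infty<\infty$. There is a bounded
smooth domain $\Omega$, diffeomorphic to a ball, on which \eqref{P} has no
admissible solution $u\in C^\infty(\Omega)\cap C^0(\ol\Omega)$ for any
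$\sigma\ge f_\infty$.
\end{theorem}

\begin{corollary}\label{cor1}
The conclusion of \cite[Theorem 1.1]{SX} holds for all $\Omega$ and all
$\sigma>1$ if and only if $f_\infty=\infty$. In particular it holds for
$\sigma_l^{1/l}$, $1\le l\le n$, and fails for
$(\sigma_n/\sigma_l)^{1/(n-l)}$, $1\le l<n$.
\end{corollary}

The gap in \cite{SX} is in its last section. There the Gauss map carries $\Sigma$
to a hypersurface of hyperbolic space with curvatures $\kappa_i^*=1/\kappa_i$,
and the maximum principle of Guan and Spruck \cite[Theorem 4.1]{GS} is invoked
to bound the $\kappa_i^*$ on both sides. That result is an upper bound only. The
lower bound follows from it when $f^*=0$ on $\partial K$, and this condition is
equivalent to $f_\infty=\infty$.

For $f_\infty=\infty$ the existence statement is not new. It follows from the de
Sitter theorem of Guan, Spruck and Xiao \cite{GSX}, which does assume that $f^*$
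vanishes on $\partial K$, and which needs neither concavity of $f$ nor
smoothness of $\partial\Omega$. That theorem is obtained by a Legendre transform
from the hyperbolic theory, which extends work of Rosenberg and Spruck
\cite{RS}. It rests on the boundary estimates and the existence scheme of Guan,
Spruck and Szapiel \cite{GSS} and on the curvature estimates of \cite{GS,GSX}.
Hong, Li and Zhang \cite{HLZ} have since given another construction in
hyperbolic space, with approximating boundaries on equidistant hyperplanes. Our
proof stays in de Sitter space and uses none of these results. We have not found
Theorem \ref{th2}, or the case $f_\infty<\infty$ of Theorem \ref{th1}, in the
literature, apart from the unrestricted claim in \cite{SX}.

As in \cite{SX}, we first lift the boundary to a small height $\e>0$. We also
let the curvature vary, and consider
\begin{equation}\label{Pe}
f(\kappa)=t\ \text{ in }\Omega,\qquad u=\e\ \text{ on }\partial\Omega,
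\qquad 1\le t\le\sigma .
\end{equation}

\begin{theorem}\label{th3}
Under the hypotheses of Theorem \ref{th1}, for all small $\e>0$ problem
\eqref{Pe} with $t=\sigma$ has an admissible solution
$u^\e\in C^\infty(\ol\Omega)$ satisfying $\nu\le C$ and
$C^{-1}\le\kappa_i\le C$, with $C$ independent of $\e$.
\end{theorem}

Two observations make the proof short. The first is that the plain quotient
$\kappa_{\min}/\nu$ obeys a maximum principle: at an interior minimum it is at
least $1/(3\nu^2-2)$. This bound does not involve $f$ or $\e$, and it is checked
one index at a time. The second is that no a priori boundary estimate in the
usual sense is needed. We deform from the solution $u\equiv\e$, $t=1$, within a
fixed set of graphs with pinched curvature. On that set the equation is
uniformly elliptic, so rescaling shows that $\kappa_{\min}/\nu\to1$ on
$\partial\Omega$ as $\e\to0$. The maximum principle then keeps the solutions
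away from the boundary of the set.

Several ingredients are borrowed. The barriers and the gradient estimate are
those of \cite{Mo,GS,SX}; we include their proofs. Dividing a curvature by a
function of the angle is the idea of \cite{GS}, where the hyperbolic test
function is $\kappa_{\max}/(\nu^{n+1}-a)$ with $a>0$; powers of $\nu^{n+1}$ are
used in later work such as \cite{Su}. Our treatment of third derivatives follows
Andrews \cite{An}. A deformation from $u\equiv\e$ is used in \cite{GSX} for
starshaped domains. Combining barriers with rescaling near an ideal boundary is
familiar from the Loewner--Nirenberg problem; see for example \cite{DN}.

Section \ref{sec2} collects formulas and Section \ref{sec3} contains the
barriers and the gradient estimate. The two observations above are proved in
Sections \ref{sec4} (the boundary) and \ref{sec5} (the interior). Theorems
\ref{th3} and \ref{th1} are deduced in Section \ref{sec6}. Section \ref{sec7},
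which depends only on Lemma \ref{barrier}, proves Theorem \ref{th2}.

\section{Identities on spacelike graphs}\label{sec2}

For a positive definite symmetric matrix $A$ let $F(A)$ be the value of $f$ at
its eigenvalues. We use the following standard facts \cite{Ba,CNS,An}. The
function $F$ is smooth, and $F$ and $A\mapsto1/F(A^{-1})$ are concave by
\eqref{f2}. At $A=\operatorname{diag}(\kappa)$ we have $F^{ij}=f_i\delta_{ij}$
and, for symmetric $\xi$,
\begin{equation}\label{F2}
F''(\xi,\xi)=\sum_{i,j}f_{ij}\,\xi_{ii}\xi_{jj}
+\sum_{i\ne j}\frac{f_i-f_j}{\kappa_i-\kappa_j}\,\xi_{ij}^2 ,
\end{equation}
where a quotient with $\kappa_i=\kappa_j$ is read as a limit. Being the
reciprocal of a positive concave function, $B\mapsto F(B^{-1})$ is convex. On
the line $B=A^{-1}-sA^{-1}\xi A^{-1}$ we have
$B^{-1}=A+s\xi+s^2\xi A^{-1}\xi+O(s^3)$, and therefore
\begin{equation}\label{inv}
-F''(\xi,\xi)\le2\sum_{i,j}\frac{f_i}{\kappa_j}\,\xi_{ij}^2 .
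\end{equation}
We shall also use
\begin{equation}\label{sums}
\sum f_i\kappa_i=f,\qquad \sum f_i\ge1,\qquad \sum f_i\kappa_i^2\ge f^2 .
\end{equation}
The first is Euler's relation. The second follows from
$1=f(1,\dots,1)\le f+\sum f_i(1-\kappa_i)$, and the third is the second applied
to $f^*$ at $(\kappa_1^{-1},\dots,\kappa_n^{-1})$.

Let $X$ be the position vector in $\R^{n+1,1}$ of an admissible graph $\Sigma$,
and let $N$ be the timelike unit normal corresponding to $-u\nu(Du,1)$ in the
half space. Since $\la X,\va\ra=1/x_{n+1}$,
\[
\phi:=\la X,\va\ra=\frac1u,\qquad \psi:=\la N,\va\ra=\frac\nu u .
\]
In the coordinates $x$, the metric and the second fundamental form
$h_{ij}=-\la\partial_i\partial_jX,N\ra$ are found by differentiating $uX$ in
\eqref{model}:
\[
g=u^{-2}(I-Du\otimes Du),\qquad h=\nu u^{-2}(I-Du\otimes Du-uD^2u).
\]
This gives \eqref{A}.

For the rest of this section, subscripts on $X,N,\phi,\psi,\nu$ and additional
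subscripts on $h_{ij}$ denote covariant derivatives on $\Sigma$. We use an
orthonormal frame $e_1,\dots,e_n$ which diagonalizes $h$ at the point
considered. The Gauss and Weingarten formulas read
$X_{ij}=h_{ij}N-\delta_{ij}X$ and $N_i=h_{ij}X_j$. Pairing them with the null
vector $\va$, and writing $\omega_i=\phi_i/\phi$, we get
\begin{equation}\label{basic}
\phi_{ij}=\psi h_{ij}-\phi\,\delta_{ij},\qquad \psi_i=h_{ij}\phi_j,\qquad
\sum\omega_i^2=\nu^2-1 .
\end{equation}
By the Codazzi equation $h_{ijk}$ is totally symmetric. The sectional curvatures
are $1-\kappa_i\kappa_j$, so the Ricci identity gives
\begin{equation}\label{comm}
h_{11ii}=h_{ii11}+(\kappa_1-\kappa_i)(1-\kappa_1\kappa_i).
\end{equation}

\begin{lemma}\label{ident}
Suppose that $f(\kappa)=t$ is constant on $\Sigma$, and let
$L=F^{ij}\nabla_{ij}$. Then
\begin{gather}
L\,\frac{\nu-t}{u}\ge0,\label{angle}\\
\nu_i=(\kappa_i-\nu)\,\omega_i,\qquad
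L\nu=\sum f_i(\kappa_i-\nu)(\nu\kappa_i-1-2\omega_i^2).\label{Lnu}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating the equation gives $\sum_if_ih_{iik}=0$. Hence by \eqref{basic},
\[
L\phi=\sum f_i(\kappa_i\psi-\phi),\qquad
L\psi=\sum f_i\kappa_i(\kappa_i\psi-\phi).
\]
By \eqref{sums},
$L(\psi-t\phi)=\psi\big(\sum f_i\kappa_i^2-t^2\big)
+t\phi\big(\sum f_i-1\big)\ge0$, which is \eqref{angle}. Since $\psi=\nu\phi$, we
have $\phi\nu_i=\psi_i-\nu\phi_i$ and
$\phi L\nu=L\psi-\nu L\phi-2\sum f_i\nu_i\phi_i$. These give \eqref{Lnu}.
\end{proof}

\section{Hyperboloid barriers and the gradient estimate}\label{sec3}

For $R>0$ and $c\in\R$ the hyperboloids
$v=\pm\big(\sqrt{R^2+|x-x_0|^2}-c\big)$ satisfy
\begin{equation}\label{hyp}
\nu[v]=\frac{c\pm v}{R},\qquad A[v]=\frac cR\,I .
\end{equation}
By \eqref{A}, if $v$ touches $u$ from above at an interior point then
$A[u]\ge A[v]$ there, and if it touches from below then $A[u]\le A[v]$.

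Given $t>1$ and $s>\e\ge0$, define $R_\pm=R_\pm(s)>0$ by
$\sqrt{R_\pm^2+s^2}=tR_\pm\pm\e$, that is,
\begin{equation}\label{Rpm}
\frac1{R_\pm}=\frac{\sqrt{(t^2-1)s^2+\e^2}\pm t\e}{s^2-\e^2}.
\end{equation}
The hyperboloids $v^\pm=\pm\big(\sqrt{R_\pm^2+|x-x_0|^2}-tR_\pm\big)$ have
curvature $t$ and equal $\e$ on $\partial B_s(x_0)$.

\begin{lemma}\label{barrier}
Let $u\in C^2(\Omega)\cap C^0(\ol\Omega)$ be an admissible solution of
\eqref{Pe} with $t>1$ and $\e\ge0$.
\begin{enumerate}
\item[(i)] If $B_s(x_0)\subset\Omega$, then $u\ge v^-$.
\item[(ii)] If $B_s(x_0)\cap\Omega=\emptyset$, then $u\le v^+$.
\item[(iii)] $\max\Big\{\e,\sqrt{\tfrac{t-1}{t+1}}\;d\Big\}\le u\le\e+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $v^-\le\e$ on $\partial\Omega$. If $u-v^-$ had a negative minimum, a
downward translate of $v^-$ would touch $u$ from below at an interior point. By
\eqref{hyp} all $\kappa_i<t$ there, which is impossible.

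(iii) The upper bound follows from $|Du|<1$. At an interior minimum of $u$ all
$\kappa_i\le1<t$, so there is no such minimum and $u\ge\e$. The proof of (i)
uses only $u\ge\e$ on $\partial\Omega$, so it applies with $\e$ replaced by $0$.
Taking $s=d(x_0)$ gives $u(x_0)\ge(t-1)s/\sqrt{t^2-1}$.

(ii) For $0\le R\le R_+$ let
\[
v_R=\sqrt{R^2+|x-x_0|^2}-c(R),\qquad
c(R)=\tfrac12\big(tR+\sqrt{R^2+s^2}-\e\big).
\]
If $R<R_+$, then $tR<c(R)<\sqrt{R^2+s^2}-\e$. Thus $v_R>\e$ on $\partial\Omega$,
and $v_0>\e+|x-x_0|-s\ge\e+d\ge u$. A first contact of $v_R$ with $u$ for some
$R\in(0,R_+)$ would be interior and would give $\kappa_i\ge c(R)/R>t$ for all
$i$. So there is no contact, and $u\le v_{R_+}=v^+$.
\end{proof}

Fix $r_0\in(0,r]$ so small that $d$ is smooth on
$\ol\Omega\cap\{d\le r_0\}$ and $\Omega$ has an interior tangent ball of radius
$r_0$ at each boundary point. From now on $0<\e\le r_0/2$. We write
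$\tau_t=\sqrt{1-t^{-2}}$.

\begin{theorem}\label{grad}
Let $u\in C^\infty(\ol\Omega)$ be an admissible solution of \eqref{Pe} with
$1<t\le\sigma$. Then
\begin{gather}
|u-\e-\tau_t\,d|\le C(\e d+d^2)\quad\text{where }d\le r_0,\label{flat}\\
\nu\le\nu_*+C\e\quad\text{in }\ol\Omega,\label{nubound}
\end{gather}
with $C$ depending only on $\Omega$, $r$, $r_0$ and $\sigma$.
\end{theorem}

\begin{proof}
By \eqref{Rpm}, for $s=r$ or $s=r_0$ we have $s/R_\pm=\sqrt{t^2-1}+O(\e)$,
uniformly in $t$. Apply Lemma \ref{barrier} to the two tangent balls of radius
$r_0$ at a boundary point. Along the inner normal, $v^\pm$ start at the value
$\e$ with slope $r_0(R_\pm^2+r_0^2)^{-1/2}=\tau_t+O(\e)$, and their second
derivatives are bounded by $1/R_\pm\le C$. This proves \eqref{flat}.

Now use the exterior ball of radius $r$. Since $\e\le u\le v^+$ with equality at
the point of tangency, \eqref{hyp} gives $\nu\le t+\e/R_+$ there. Thus
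$(\nu-t)/u\le1/R_+$ on $\partial\Omega$, and by \eqref{angle} the same holds in
$\Omega$. Hence $\nu\le t+(\e+\rho)/R_+\le\nu_*+C\e$.
\end{proof}

\section{Rescaling and second derivatives on the boundary}\label{sec4}

We use the Evans--Krylov estimate in the following local form for Bellman
equations \cite{Ev,Kr,Sa}. Let $V$ be a domain with $\partial V\cap B_2$ smooth
or empty. Let $v$ be smooth on $\ol V\cap B_2$ and constant on
$\partial V\cap B_2$, and suppose that
\[
\max_P\,\{a_P^{ij}(x)\,\partial_i\partial_jv+c_P(x)\}=0
\quad\text{in }V\cap B_2,
\]
where the $a_P$ are uniformly elliptic and the $a_P,c_P$ are uniformly bounded
in $C^{0,1}$. Then
\begin{equation}\label{EK}
\|v\|_{C^{2,\beta}(\ol V\cap B_1)}\le C .
\end{equation}
Here $\beta\in(0,1)$ and $C$ depend only on $n$, the bounds on the coefficients,
$\sup|v|$ and the $C^3$ character of $\partial V\cap B_2$.

Consider admissible solutions of $f(\kappa)=t\le\sigma$ which satisfy, for given
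constants $\nu_0$ and $\Lambda$,
\begin{equation}\label{class}
\nu\le\nu_0,\qquad \Lambda^{-1}\le\kappa_i\le\Lambda .
\end{equation}
By \eqref{A} they satisfy $u|D^2u|\le C$. Concavity and homogeneity give
$F(A)\le\tr(F'(P)A)$, with equality for $P=A$. The equation may therefore be
written as
\[
\max_P\big\{u\nu\,(\gamma F'(P)\gamma)^{ij}\,\partial_i\partial_ju
+t-\nu\tr F'(P)\big\}=0,
\]
where $P$ runs over the symmetric matrices with eigenvalues in
$[\Lambda^{-1},\Lambda]$. Wherever $u$ lies between two positive constants, the
coefficients, regarded as functions of $x$, are uniformly elliptic and uniformly
Lipschitz. So \eqref{EK} applies there, and Schauder theory \cite{GT} then
bounds all higher derivatives.

\begin{theorem}\label{bdry}
Given $\nu_0$ and $\Lambda$, there are $C,\theta>0$, independent of $\e$ and
$t$, such that every admissible solution $u\in C^\infty(\ol\Omega)$ of
\eqref{Pe} with $1<t\le\sigma$ which satisfies \eqref{class} also satisfies
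\[
\kappa_{\min}/\nu\ge1-C\e^\theta\quad\text{on }\partial\Omega .
\]
\end{theorem}

\begin{proof}
Place the origin at a point of $\partial\Omega$. On $V=\e^{-1}\Omega$ put
$\tilde u(y)=u(\e y)/\e$ and $\tilde d(y)=d(\e y)/\e$. The matrix \eqref{A} is
invariant under this scaling, and $1\le\tilde u\le3$ in $V\cap B_2$ by Lemma
\ref{barrier}(iii). Thus \eqref{EK} holds for $\tilde u$, uniformly in $\e$ and
$t$. By this and \eqref{flat}, the function $\eta=\tilde u-1-\tau_t\tilde d$
satisfies
\[
|\eta|\le C\e,\qquad \|\eta\|_{C^{2,\beta}}\le C\qquad\text{on }V\cap B_1 .
\]
Interpolating on the ball of radius $1/2$ in $V$ tangent to $\partial V$ at $0$,
we get $|D^2\eta(0)|\le C\e^\theta$ with $\theta=\beta/(2+\beta)$. Since
$|D^2\tilde d|\le C\e$, it follows that
$u|D^2u|(0)=|D^2\tilde u(0)|\le C\e^\theta$. The claim now follows from
\eqref{A}.
\end{proof}

\section{A maximum principle for the smallest principal curvature}\label{sec5}

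\begin{theorem}\label{maxp}
Let $u$ be a smooth admissible solution of $f(\kappa)=t$, with $t$ constant. At
an interior minimum of $\kappa_{\min}/\nu$ we have
\[
\frac{\kappa_{\min}}{\nu}\ge\frac1{3\nu^2-2}.
\]
\end{theorem}

\begin{proof}
Let $m>0$ be the minimum value. Since $\nu\ge1$, we may assume that $m<1$. We
use the notation of Section \ref{sec2} and order the curvatures at the minimum
point so that
\[
m\nu=\kappa_1=\dots=\kappa_k<\kappa_{k+1}\le\dots\le\kappa_n .
\]

The tensor $T=h-m\nu g$ is nonnegative nearby, and at the point its kernel is
spanned by $e_1,\dots,e_k$. Fix $i$, and transport the frame in parallel along
the geodesic in the direction $e_i$, with arclength $s$. For each vector $\zeta$
in the kernel, $T(\zeta,\zeta)$ has a minimum at $s=0$. By polarization
$T_{pqi}=0$ for $p,q\le k$. In particular,
\begin{equation}\label{first}
h_{11i}=m\nu_i,\qquad h_{1ji}=0\quad(1<j\le k).
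\end{equation}
Next take $\zeta=e_1-s\sum_{j>k}h_{1ji}\,e_j/(\kappa_j-\kappa_1)$. The
coefficient of $s^2$ in $T(\zeta,\zeta)$ must be nonnegative, so
\begin{equation}\label{second}
h_{11ii}-m\nu_{ii}\ge2\sum_{j>k}\frac{h_{1ji}^2}{\kappa_j-\kappa_1}.
\end{equation}

Put $\xi_{ij}=h_{ij1}$. By \eqref{first} and the Codazzi equation,
$\xi_{1j}=m\nu_j$ for all $j$, and the rows $2,\dots,k$ of $\xi$ vanish.
Differentiating the equation twice gives $\sum f_ih_{ii11}=-F''(\xi,\xi)$.
Multiply \eqref{second} by $f_i$, sum over $i$ and use \eqref{comm}. We obtain
\begin{equation}\label{main}
0\le Q+\sum f_i(\kappa_1-\kappa_i)(1-\kappa_1\kappa_i)-mL\nu,
\end{equation}
where
\[
Q=-F''(\xi,\xi)-2\sum_{j>k}\frac{f_1\,\xi_{1j}^2}{\kappa_j-\kappa_1}
-2\sum_{i,j>k}\frac{f_i\,\xi_{ij}^2}{\kappa_j-\kappa_1}.
\]
In $F''(\xi,\xi)$ we evaluate the contribution of the entries
$\xi_{1j}=\xi_{j1}$, $j>k$, exactly by \eqref{F2}. We apply \eqref{inv} to the
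matrix in which these entries are replaced by zero. This gives
\[
-F''(\xi,\xi)\le2\sum_{j>k}\frac{f_1-f_j}{\kappa_j-\kappa_1}\,\xi_{1j}^2
+\frac{2f_1}{\kappa_1}\,\xi_{11}^2
+2\sum_{i,j>k}\frac{f_i}{\kappa_j}\,\xi_{ij}^2 .
\]
Since $1/\kappa_j<1/(\kappa_j-\kappa_1)$ for $j>k$, we conclude that
\begin{equation}\label{Q}
Q\le2m^2\Big(\frac{f_1\nu_1^2}{\kappa_1}
-\sum_{j>k}\frac{f_j\nu_j^2}{\kappa_j-\kappa_1}\Big).
\end{equation}

Insert \eqref{Q} and \eqref{Lnu} into \eqref{main}. Because $\kappa_1=m\nu$, the
terms not containing $\omega_i$ factor:
\[
(\kappa_1-\kappa_i)(1-\kappa_1\kappa_i)-m(\kappa_i-\nu)(\nu\kappa_i-1)
=(1-m)(m\nu^2-1)\,\kappa_i .
\]
Thus
\[
0\le\sum f_i\big[(1-m)(m\nu^2-1)\kappa_i+2m\,\omega_i^2\,q_i\big],
\]
where
\begin{align*}
q_1&=\kappa_1-\nu+\frac{m(\kappa_1-\nu)^2}{\kappa_1}=m(\kappa_1-\nu)<0,\\
q_i&=\kappa_1-\nu<0 &&(1<i\le k),\\
q_i&=\kappa_i-\nu-\frac{m(\kappa_i-\nu)^2}{\kappa_i-m\nu}
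=(1-m)\,\kappa_i\,\frac{\kappa_i-\nu}{\kappa_i-m\nu} &&(i>k).
\end{align*}
In every case $q_i\le(1-m)\kappa_i$. Also $\omega_i^2\le\nu^2-1$ by
\eqref{basic}. Therefore
\[
0\le(1-m)\big[m(3\nu^2-2)-1\big]\sum f_i\kappa_i ,
\]
and so $m(3\nu^2-2)\ge1$.
\end{proof}

\section{Completion of the proofs of Theorems \ref{th3} and \ref{th1}}
\label{sec6}

The linearized operator need not be invertible, so we replace the continuity
method by the following form of Smale's mod $2$ degree \cite{Sm}.

\begin{lemma}\label{degree}
Let $U$ be open in a Banach space and let $\Phi$ be a smooth map from
$[1,\sigma]\times U$ to a Banach space $Y$, with $D_u\Phi$ everywhere Fredholm of
index zero. Suppose that $Z=\Phi^{-1}(0)$ is compact and has exactly one point
with $t=1$, at which $D_u\Phi$ is invertible. Then $Z$ has a point with
$t=\sigma$.
\end{lemma}

\begin{proof}
By compactness there is a finite dimensional subspace $E\subset Y$ such that
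$E+\operatorname{im}D_u\Phi=Y$ on a neighborhood $W$ of $Z$. Then
$M=W\cap\Phi^{-1}(E)$ is a manifold of dimension $\dim E+1$, whose boundary
consists of its points with $t=1$ or $t=\sigma$. If the lemma fails, $Z$ has a
compact neighborhood $M_0$ in $M$ which misses $\{t=\sigma\}$. For small
$y\in E$, the set $M_0\cap\Phi^{-1}(y)$ lies in the interior of $M_0$ relative
to $M$. By the inverse function theorem it has exactly one point with $t=1$, and
$D_u\Phi$ is invertible there. By Sard's theorem we may take $y$ to be a regular
value of $\Phi:M\to E$. The set is then a compact one dimensional manifold with
exactly one boundary point, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By \eqref{range} we can choose $\nu_0>\nu_*$ and $m>0$ with
\[
m<\frac1{3\nu_0^2-2},\qquad mf_\infty>\sigma .
\]
Then choose $\Lambda\ge1/m$ with $f(m,\dots,m,\Lambda)>\sigma$. These constants
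are fixed \emph{before} $\e$. Fix $\alpha\in(0,1)$ and let $U$ be the set of
$u\in C^{2,\alpha}(\ol\Omega)$ with $u=\e$ on $\partial\Omega$ and
\[
u>0,\qquad |Du|<1,\qquad \nu<\nu_0,\qquad \kappa_{\min}/\nu>m
\qquad\text{on }\ol\Omega .
\]
It is open in the affine space of functions with these boundary values, and it
contains the constant $\e$. The map
\[
\Phi(t,u)=F(A[u])-t\in C^\alpha(\ol\Omega)
\]
is smooth. Its derivative in $u$ is an elliptic operator with Dirichlet boundary
condition, hence Fredholm of index zero. By elliptic regularity, $u$ is smooth
on $\ol\Omega$ whenever $(t,u)\in Z=\Phi^{-1}(0)$.

Suppose $(1,u)\in Z$ and write $A=A[u]$. Then
$0=F(A)-F(I)=\tr\big(\bar F(A-I)\big)$, where
$\bar F=\int_0^1F'(I+s(A-I))\,ds$ is positive definite. Since
\[
A-I=\frac{\nu^2}{\nu+1}|Du|^2\,I-u\nu\,\gamma D^2u\,\gamma,
\]
this is a linear elliptic equation for $u$ with no zeroth order term. Hence
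$u\equiv\e$. At this solution $D_u\Phi=-\frac\e n\Delta$, which is invertible.

It remains to show that $Z$ is compact. Let $(t,u)\in Z$ with $t>1$. All
$\kappa_i>m$, so $f(\kappa)\le\sigma$ forces $\kappa_{\max}<\Lambda$. Thus
\eqref{class} holds. Lemma \ref{barrier} and Theorems \ref{grad}, \ref{bdry} and
\ref{maxp} now give, on $\ol\Omega$,
\[
\e\le u\le\e+\rho,\qquad \nu\le\nu_*+C\e,\qquad
\frac{\kappa_{\min}}\nu\ge\min\Big\{1-C\e^\theta,\ \frac1{3\nu_0^2-2}\Big\}.
\]
These bounds also hold for $u\equiv\e$. Take $\e$ so small that
$\nu_*+C\e<\nu_0$ and $1-C\e^\theta>m$. Then the inequalities defining $U$ hold
on $Z$ with a uniform margin. For fixed $\e$, the estimate \eqref{EK} and
Schauder theory bound $Z$ in $C^3(\ol\Omega)$. So $Z$ is compact, and Lemma
\ref{degree} provides a solution with $t=\sigma$. It satisfies \eqref{class},
whose constants do not depend on $\e$.
\end{proof}

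\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{barrier}(iii), $cd\le u^\e\le\e+d$ with $c=c(\sigma)>0$. The
interior estimates of Section \ref{sec4} show that a sequence of the $u^\e$,
$\e\to0$, converges in $C^\infty_{\rm loc}(\Omega)$. The limit $u$ satisfies
$cd\le u\le d$ and \eqref{class}, so it is an admissible solution of \eqref{P}
with $u|D^2u|\le C$. Therefore $D^2(u^2)$ is bounded and
$u^2\in C^{1,1}(\ol\Omega)$. The graph is complete because
$g\ge(\nu_0d)^{-2}|dx|^2$.

Finally let $\eta=u-\tau_\sigma d$. Near $\partial\Omega$ we have
$|\eta|\le Cd^2$ by \eqref{flat}, and $|D^2\eta|\le C/d$. Taylor's formula with
step $d^{3/2}$ gives $|D\eta|\le C\sqrt d$. Hence $u\in C^1(\ol\Omega)$ and
$|Du|=\tau_\sigma$ on $\partial\Omega$, which completes the proof of
\eqref{concl}.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec7}

Write $x=(x',x_n)$. Let $B'=\{|x'|\le2,\ x_n=0\}$, let $S$ be the
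$(n-2)$-sphere bounding this disc, and put
$c_0=\sqrt{(f_\infty-1)/(f_\infty+1)}$. Choose a bounded smooth domain $\Omega$,
diffeomorphic to a ball, which contains $B'$ and all the unit balls centered on
$S$, and which meets the $x_n$-axis only where $|x_n|<c_0/4$. For $n=2$ this is
a dumbbell; in general it is a thick ring spanned by a thin plate.

Suppose that $u$ is an admissible solution of \eqref{P} with
$\sigma\ge f_\infty$. By Lemma \ref{barrier}(iii),
\begin{equation}\label{heights}
u\ge c_0\ \text{ on }S,\qquad u\le c_0/4\ \text{ on the $x_n$-axis}.
\end{equation}
At a critical point of $u$ we have $A[u]=I-uD^2u$. If $n-1$ of the $\kappa_i$
were at most $1$ there, we would have
$\sigma\le f(1,\dots,1,\kappa_{\max})<f_\infty$. Hence \emph{$D^2u$ has at least
two negative eigenvalues at every critical point.}

Let $\delta=\min_{B'}u\in(0,c_0/4]$ and let $G$ be the compact set
$\{u\ge\delta/4\}$. Adding a small generic linear function to $u$, we obtain a
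Morse function $\hat u$ with $|\hat u-u|<\delta/4$ on $G$. By compactness we may
assume that its Hessian still has at least two negative eigenvalues at each
critical point in $G$. Choose regular values $c_1\in(\delta/2,3\delta/4)$ and
$c_2\in(c_0/2,3c_0/4)$ of $\hat u$, and put
\[
G_i=\{x\in G:\hat u(x)\ge c_i\},\qquad i=1,2 .
\]
The sets $G_2\subset G_1$ are compact and lie in the interior of $G$. Moreover
$B'\subset G_1$, and by \eqref{heights} the set $G_2$ contains $S$ and misses
the $x_n$-axis.

Every critical point of $-\hat u$ in $G$ has index at most $n-2$. By Morse
theory \cite[\S3]{Mi}, $G_1$ is obtained from $G_2$, up to homotopy, by
attaching cells of dimension at most $n-2$. Thus $H_{n-1}(G_1,G_2)=0$, and the
map $\tilde H_{n-2}(G_2)\to\tilde H_{n-2}(G_1)$ of reduced homology groups is
injective. But $S$ links the $x_n$-axis, so its class in $G_2$ is nonzero, while
in $G_1$ it bounds $B'$. This contradiction proves Theorem \ref{th2}. Corollary
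\ref{cor1} follows from Theorems \ref{th1} and \ref{th2}. \qed

\end{document}
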